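\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{Remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

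\begin{document}
\title[Calabi-Yau variations with real multiplication]{An elementary realization of Hermitian variations of Hodge structure of Calabi-Yau type with real multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, by linear algebra, of Z.~Zhang's theorem that the cohomology of abelian varieties of generalized Weil type contains a Hodge representation of Calabi-Yau type with prescribed real multiplication. We also show that the inclusion can respect Hodge filtrations only when the real field is $\bQ$, and that a constant abelian factor of CM type removes this restriction.
\end{abstract}
\maketitle

\section*{Introduction}
Which variations of Hodge structure (VHS) on a Hermitian symmetric domain come from geometry? For variations of Calabi-Yau (CY) type, the abstract examples were constructed by Gross \cite{Gro} and by Sheng and Zuo \cite{SZ}. Friedman and Laza \cite{FL} classified them over $\bR$ and found examples of weight three over $\bQ$ with real multiplication. Zhang \cite{Z} related the examples of type $A$ to abelian varieties, extending results of Lombardo \cite{Lom} in weight two and of Cacciatori and Filippini \cite{CF} in weight three. The purpose of this note is to give an elementary proof of his result.

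\begin{mainthm}[Zhang]
Let $E$ be a CM field whose maximal totally real subfield $E_0$ has degree $d$. Let $n,p_2,\dots,p_d$ be positive integers with $p_i<n$ and $p_i\equiv n \pmod 2$, and put
$$\calH=(A_{2n-1},\alpha_n)\times(A_{2n-1},\alpha_{p_2})\times\dots\times(A_{2n-1},\alpha_{p_d}).$$
\begin{itemize}
\item[(a)] The domain $\calH$ carries a family $\pi:\calA\to\calH$ of abelian varieties of generalized Weil type whose generic endomorphism algebra contains $E$.
\item[(b)] $R^n\pi_*\bQ$ contains an irreducible Hermitian $\bQ$-VHS $\calV$ of CY type with generic endomorphism algebra $E_0$.
\end{itemize}
\end{mainthm}

\begin{Remark}
The word ``contains'' in (b) needs care. In \cite{Z}, Hermitian sub-VHS are identified with subrepresentations of Hodge representations (see the Remark in Section 1 there), and (b) is proved by exhibiting a subrepresentation. We prove (b) in this same sense, for all $n$, $E$ and $p_i$.

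One may ask in addition that the inclusion respect the Hodge filtrations. This is true for $d=1$, but \emph{for $d\ge 2$ that stricter reading of} (b) \emph{is false} (Proposition \ref{no}). It becomes true for every $d$ after multiplying $\calA$ by a fixed abelian variety of CM type, raising the degree and making a Tate twist (Proposition \ref{yes}).
\end{Remark}

The proof in \cite{Z} recognizes the required variations from their highest weights. It uses the Satake-Deligne classification, Gross's canonical variation, and results of \cite{FL} on a quaternion algebra of endomorphisms and on Hodge levels. We use the same representation, but write down its Hodge structure in one formula, \eqref{phi}. The Hodge numbers, horizontality and the polarization can be read off from that formula, and the endomorphisms are determined by their action on the line of type $(n,0)$. None of the results just listed is needed, nor any theory of roots and weights.

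Several ingredients are borrowed. The families go back to Shimura \cite{Shi}, and the use of the trace to embed an exterior power over $E$ is as in Section 4 of \cite{Del}. The operator $\star$ appears in \cite{CF}, \cite{FL} and \cite{Z}. The closest precedent for our approach is Section 3 of \cite{CF}, where the fixed space of $\star$ is studied directly for $n=3$ and $E=\bQ(\sqrt{-3})$. The scalar factor in \eqref{phi}, which makes a direct treatment possible for $d\ge2$, is a composite of half twists in the sense of van Geemen \cite{vG}. Studying endomorphisms through the top Hodge line is an idea of Zarhin \cite{Zar}.

Section \ref{Pre} fixes conventions. Parts (a) and (b) are proved in Sections \ref{AV} and \ref{CY}. Section \ref{Fil} justifies the Remark above and is not used in the proof.

\section{Preliminaries}\label{Pre}
Write $\bi=\sqrt{-1}$ and let $S^1\subset\bC^*$ be the unit circle. We describe a Hodge structure of weight $k$ on a $\bQ$-vector space $V$ by the action $\varphi$ of $S^1$ on $V_\bR$ for which $z$ acts on $V^{a,b}$ as $z^{a-b}$. A polarization is a $(-1)^k$-symmetric, $\varphi$-invariant rational bilinear form $Q$ with $Q(\varphi(\bi)v,v)>0$ for $0\ne v\in V_\bR$. The structure is of \emph{CY type} if it is effective and $\dim V^{k,0}=1$.

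Let $G$ be a semisimple $\bQ$-group with Hermitian symmetric domain $\calH$. For $x\in\calH$, let $\bar u_x:S^1\to G^{\mathrm{ad}}(\bR)$ be the circle which fixes $x$ and acts on the tangent space by $z^{-2}$. Let $\rho:G\to\GL(V)$ be a representation over $\bQ$. A \emph{Hermitian $\bQ$-VHS with Hodge representation $\rho$} is a $G(\bR)$-equivariant polarized VHS $(V,\varphi_x)_{x\in\calH}$ such that the $\varphi_x$ lift the $\bar u_x$ to a reductive $\bQ$-subgroup $M\subset\GL(V)$ with derived group $\rho(G)$ (cf.\ Section 2.1 of \cite{FL}). Its \emph{generic endomorphism algebra} is the algebra of Hodge endomorphisms of a very general fiber.

We use two textbook facts on complex tori \cite{BL}. A torus with a Riemann form is an abelian variety. The cohomology $H^k(A,\bQ)$ of a torus $A$ is the space of alternating $k$-forms on $H_1(A,\bQ)$, and its Hodge decomposition is the decomposition of forms by type.

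Throughout, we set
$$p_1=n,\qquad q_i=2n-p_i,\qquad m_i=\tfrac12(n-p_i).$$
Thus $m_1=0$, while $m_2,\dots,m_d$ are positive integers. Let $\sigma_1,\dots,\sigma_d$ be the real embeddings of $E_0$. Since $E_0$ is dense in $E_0\otimes\bR=\bR^d$, it has elements with any prescribed signs at the $\sigma_i$. Fix $\theta\in E^*$ with $\bar\theta=-\theta$, and extend $\sigma_i$ to $\tau_i:E\to\bC$ so that $\tau_i(\theta)\in\bi\bR_{>0}$. The $\tau_i$ identify $E\otimes\bR$ with $\bC^d$, and $\Tr=\Tr_{E/\bQ}$ becomes $\sum_i2\operatorname{Re}\tau_i$.

\section{Families of abelian varieties of generalized Weil type}\label{AV}
Hermitian forms are taken to be linear in the first variable.

\begin{lemma}\label{form}
There is a Hermitian space $(U,h)$ over $E$, of signature $(p_i,q_i)$ at each $\sigma_i$, with an orthogonal basis $e_1,\dots,e_{2n}$ such that the numbers $a_j=h(e_j,e_j)$ satisfy $a_1\cdots a_{2n}=(-1)^n$.
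\end{lemma}
\begin{proof}
Choose $a_j\in E_0^*$ with $\sigma_i(a_j)>0$ exactly when $j\le p_i$. As $q_i\equiv n\pmod 2$, the element $(-1)^na_1\cdots a_{2n}$ is totally positive. Divide $a_1$ by it.
\end{proof}

Fix any such space, and let $G=\Res_{E_0/\bQ}\SU(U,h)$. With $U_i=U\otimes_{E,\tau_i}\bC$, we have $U_\bR=\bigoplus U_i$ and $G(\bR)=\prod\SU(U_i)$. A point $x\in\calH$ is a tuple of positive definite subspaces $P_i\subset U_i$ of dimensions $p_i$, so $\calH$ is a connected open subset of a product of Grassmannians. Put $N_i=P_i^\perp$, and for $z\in S^1$ define a unitary operator on $U_\bR$ by
$$u_x(z)=z\ \text{ on each }P_i,\qquad u_x(z)=z^{-1}\ \text{ on each }N_i.$$
Then $u_x$ lifts $\bar u_x$, and $u_{gx}=gu_xg^{-1}$ for $g\in G(\bR)$.

\begin{definition}\label{weil}
A family of abelian varieties $\pi:\calA\to\calH$ is of \emph{generalized Weil type} if $R^1\pi_*\bQ$ is a Hermitian VHS whose Hodge representation is the action of $G$ on the $\bQ$-vector space $U$.
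\end{definition}

In \cite{Z} this definition is made for a particular diagonal form with the same signatures. Its entries are $n$ copies of $-1$, some copies of $1$, and further entries of even multiplicity. After one basis vector is rescaled, that form is as in Lemma \ref{form}, so everything below applies to it.

\begin{proposition}\label{family}
Let $\Lambda=\bigoplus\calO_Ee_j$, and let $A_x$ be the torus $U_\bR/\Lambda$ with the complex structure in which $z\in S^1$ acts as $u_x(z)^{-1}$. The $A_x$ form a family $\pi:\calA\to\calH$ of abelian varieties of generalized Weil type with an action of $\calO_E$.
\end{proposition}
\begin{proof}
The $(1,0)$-forms on $A_x$ are spanned by
\begin{equation}\label{forms}
\text{the $\bC$-linear forms on the $U_i/P_i$,\quad and the forms $h(v,\cdot)$ with $v\in P_i$.}
\end{equation}
These spaces vary holomorphically with $x$, so the tori form a holomorphic family. The rational form $\psi=\Tr(\theta h)$ is alternating and $u_x$-invariant, and all the $P_i$ and $N_i$ are mutually orthogonal for it. For $J=u_x(\bi)^{-1}$ we have
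$$\psi(Jv,v)=\pm2\,|\tau_i(\theta)|\,h(v,v),$$
with sign $+$ on $P_i$ and $-$ on $N_i$. Hence a multiple of $\psi$ is a Riemann form. The ring $\calO_E$ preserves $\Lambda$ and commutes with $u_x$. Finally, $\psi$ identifies $H^1(A_x,\bQ)=U^*$ with $(U,u_x)$. This is a Hermitian VHS, with $M$ the unitary group of $h$.
\end{proof}

This proves Part (a) of the Main Theorem.

\section{Construction of the Hermitian VHS of CY type}\label{CY}
Let $W=\bigwedge^n_EU$, with the nondegenerate Hermitian form
$$h(v_1\wedge\dots\wedge v_n,\,w_1\wedge\dots\wedge w_n)=\det\big(h(v_j,w_k)\big).$$
For $w\in W$, define an alternating $\bQ$-multilinear form on $U$ by
\begin{equation}\label{iota}
\iota(w)(v_1,\dots,v_n)=\Tr h(v_1\wedge\dots\wedge v_n,\,w).
\end{equation}
The map $\iota:W\to H^n(A_x,\bQ)$ is $G$-equivariant and independent of $x$. It is injective because $\Tr h$ is nondegenerate and decomposable vectors span $W$ over $\bQ$.

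\begin{lemma}\label{star}
There is a $G$-stable $E_0$-subspace $V\subset W$ with $V\otimes_{E_0}E=W$.
\end{lemma}
\begin{proof}
Let $\omega=e_1\wedge\dots\wedge e_{2n}$. Define a conjugate-linear map $\star:W\to W$ by $v\wedge\star w=h(v,w)\,\omega$. It commutes with $G$, which preserves $h$ and $\omega$. For an $n$-element set of indices $I$ with complement $I'$, write $e_I\wedge e_{I'}=\epsilon_I\omega$. Then $\star e_I=\epsilon_I(\prod_{j\in I}a_j)\,e_{I'}$ and $\epsilon_I\epsilon_{I'}=(-1)^n$, so
$$\star^2=(-1)^na_1\cdots a_{2n}=1.$$
Let $V$ be the fixed space of $\star$. The $(-1)$-eigenspace is $\theta V$, so $W=V\oplus\theta V$.
\end{proof}

Regard $V$ as a representation $\rho$ of $G$ over $\bQ$. By the lemma,
$$V_\bC=\bigoplus_{i=1}^dW_i,\qquad W_i=V\otimes_{E_0,\sigma_i}\bC=\ext{n}U_i,$$
compatibly with $G(\bR)$. Here $W_i$ is the $\sigma_i$-eigenspace of $E_0$, and the exterior power is over $\bC$.

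\begin{proof}[Proof of the Main Theorem]
By \eqref{iota}, $V$ is a subrepresentation of the Hodge representation of $R^n\pi_*\bQ$. We show that the required variation $\calV$ on $V$ is given by
\begin{equation}\label{phi}
\varphi_x(z)=z^{2m_i}\cdot\ext{n}u_x(z)\quad\text{on }W_i.
\end{equation}

\emph{Hodge structure.} Choose $\zeta$ with $\zeta^n=z$. The unitary operator $\zeta^{2m_i}u_x(z)$ on $U_i$ has determinant $z^{4m_i}z^{p_i-q_i}=1$, and its $n$-th exterior power is \eqref{phi}. So $\varphi_x(z)$ lies in $\rho(G(\bR))$. In particular it preserves $V_\bR$, and $\varphi_x$ is a lift of $\bar u_x$ to $M=\rho(G)$, equivariant in $x$. Now
$$W_i=\bigoplus_{s=0}^{p_i}W_i^s,\qquad W_i^s=\ext{s}P_i\otimes\ext{n-s}N_i,$$
and $\varphi_x(z)$ acts on $W_i^s$ by $z^{2s-p_i}$. We obtain an effective Hodge structure of weight $n$ in which $W_i^s$ has type $(m_i+s,\ m_i+p_i-s)$. The second index vanishes only for $i=1$ and $s=n$. Therefore $V_x^{n,0}=\ext{n}P_1$ is a line, and the structure is of CY type.

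\emph{Variation.} The space $F^a_x\cap W_i$ is spanned by the products $v_1\wedge\dots\wedge v_n$ with at least $a-m_i$ factors in $P_i$. It varies holomorphically with $x$. By the Leibniz rule, differentiation loses at most one such factor, which is Griffiths transversality.

\emph{Polarization.} The $W_i^s$ are mutually $h$-orthogonal, and $h$ is definite of sign $(-1)^{n-s}$ on $W_i^s$. There $\varphi_x(\bi)=(-1)^s\bi^{-p_i}=(-1)^{n-s}\bi^{p_i}$. Thus $h(\varphi_x(\bi)w,w)\in\bi^{p_i}\bR_{>0}$ for $0\ne w\in W_i$. The numbers $\bi^{p_i}\tau_i(\theta^n)$ are real, so there is $c\in\theta^nE_0$ with $\bi^{p_i}\tau_i(c)>0$ for all $i$. The form $Q=\Tr(ch)$ on $V$ is $G$-invariant, and it is $(-1)^n$-symmetric because $\bar c=(-1)^nc$. By the choice of $c$ it polarizes every $\varphi_x$. Hence $\calV$ is a Hermitian $\bQ$-VHS of CY type.

\emph{Endomorphisms.} The field $E_0$ commutes with every $\varphi_x$. Conversely, let $f\in\End_\bQ(V)$ be a Hodge endomorphism at every $x$. Its eigenvalue $\lambda$ on the line $\ext{n}P_1$ is continuous in $x$ and takes finitely many values, so it is constant. These lines span $W_1$: a linear form that kills them vanishes on $v_1\wedge\dots\wedge v_n$ for a nonempty open set of tuples in $U_1^n$, hence for all tuples. So $f=\lambda$ on $W_1$.

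Since $f$ is rational, it acts as $\gamma(\lambda)$ on the $\gamma\sigma_1$-eigenspace of $E_0$ for every $\gamma\in\Aut(\bC)$. Taking the $\gamma$ that fix $\sigma_1(E_0)$ pointwise, we find that $\lambda=\sigma_1(e)$ for some $e\in E_0$. Taking all $\gamma$, we find that $f=e$.

For any $f\in\End_\bQ(V)$, the points at which $f$ preserves the Hodge filtration form a closed analytic subset of $\calH$. Outside the countably many proper subsets arising in this way, the algebra of Hodge endomorphisms is therefore exactly $E_0$. Finally, the $Q$-orthogonal projection onto a sub-Hodge structure of such a fiber is an idempotent of the field $E_0$. So that fiber, and hence $\calV$, is irreducible.
\end{proof}

\begin{remark}
Since $\varphi_x(S^1)\subset\rho(G(\bR))$, the proof also shows that $\rho$ is irreducible with $\End_G(V)=E_0$. The Hodge numbers of the $i$-th real factor of $\calV$ are $\dim W_i^s=\binom{p_i}{s}\binom{q_i}{n-s}$, in agreement with the last remark of \cite{Z}.
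\end{remark}

\section{Comparison of the Hodge filtrations}\label{Fil}
The Hodge structure that $H^n(A_x,\bQ)$ induces on $W$ is $\ext{n}u_x$. It differs from \eqref{phi} by the factors $z^{2m_i}$, which the group $G$ does not detect. As in Section 2 of \cite{vG}, such factors can be supplied by abelian varieties of CM type.

\begin{proposition}\label{yes}
Let $m=\max_i m_i$. There is an abelian variety $B$ of CM type and dimension $2md$ such that $\calV(-m)$ embeds in $R^{n+2m}\pi'_*\bQ$ by a morphism of VHS, where $\pi':\calA\times B\to\calH$. For $d=1$ we have $m=0$, and the morphism is $\iota:\calV\to R^n\pi_*\bQ$.
\end{proposition}
\begin{proof}
For $1\le j\le 2m$, let $t_j(z)\in E\otimes\bR=\bC^d$ have $i$-th coordinate $z$ if $j\le m+m_i$, and $z^{-1}$ otherwise. Let $B_j=(E\otimes\bR)/\calO_E$, with the complex structure in which $z$ acts as $t_j(z)^{-1}$. This is the construction of Proposition \ref{family} for a Hermitian line with suitable signs, so $B_j$ is an abelian variety with complex multiplication by $E$. Put $B=\prod B_j$. The formula
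$$\iota'(w)(v_1,\dots,v_n;y_1,\dots,y_{2m})=\Tr h(y_1\cdots y_{2m}\,v_1\wedge\dots\wedge v_n,\ w),$$
for $v_k\in U$ and $y_j\in E$, defines an injection of $V$ into the K\"unneth component $H^n(A_x,\bQ)\otimes\bigotimes_jH^1(B_j,\bQ)$. It is independent of $x$. The product $\prod_jt_j(z)$ has $i$-th coordinate $z^{2m_i}$, and $\varphi_x(z)$ preserves $h$. Hence the circle action on this component takes $\iota'(w)$ to $\iota'(\varphi_x(z)w)$.
\end{proof}

\begin{proposition}\label{no}
Let $d\ge2$, and let $\pi$ be any family of generalized Weil type over $\calH$. Then no rational sub-VHS of $R^n\pi_*\bQ$, with the induced Hodge filtration, has $h^{n,0}=1$.
\end{proposition}
\begin{proof}
We first check that $R^1\pi_*\bQ$ is the variation of Proposition \ref{family}. (The choices of $\theta$ account for all the invariant complex structures on $\calH$.) Since $d\geq2$ forces $n\ge3$, the commutant of $G(\bR)$ in $\End_\bR(U_\bR)$ is $\bC^d$. Any lift of $\bar u_x$ therefore has the form $z^{l_i}u_x(z)$ on $U_i$. Having only the types $(1,0)$ and $(0,1)$ forces $l_i=0$.

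Suppose that $L\subset\ext{n}U^*$ is a rational subspace which is a sub-Hodge structure at every $x$, with $\dim L_x^{n,0}=1$. Then $L_\bR$ is stable under the infinitesimal generator $\xi_x$ of each $u_x$. The differences $\xi_x-\xi_y$, for $x$ and $y$ differing only in the $i$-th coordinate, span a nonzero ideal of the simple Lie algebra $\mathfrak{su}(U_i)$. So $L_\bC$ is stable under $G(\bC)=\prod\SL(U_i)$.

Fix $x$, and decompose $H^1(A_x,\bC)=\bigoplus_\tau H_\tau$ according to the embeddings $\tau:E\to\bC$. The two summands over $\sigma_i$ are the standard representation of $\SL(U_i)$ and its dual. By \eqref{forms}, the numbers $r_\tau=\dim H_\tau^{1,0}$ are $r_{\tau_i}=q_i$ and $r_{\bar\tau_i}=p_i$. We have
$$H^n(A_x,\bC)=\bigoplus_kH_k,\qquad H_k=\bigotimes_\tau\ext{k_\tau}H_\tau,\qquad \sum_\tau k_\tau=n.$$
Say that $k$ \emph{occurs} if $L_\bC$ has nonzero projection to $H_k$. As $L$ is rational, $\Aut(\bC)$ permutes the $k$ that occur. If the support of $k$ contains no conjugate pair, then $H_k$ is irreducible under $G(\bC)$. If such a $k$ occurs, the projection is onto and respects types, so
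\begin{equation}\label{bound}
\prod_\tau\binom{r_\tau}{k_\tau}=\dim H_k^{n,0}\le1.
\end{equation}

The subgroup $\prod_i\SL(P_i)\times\SL(N_i)=\prod_\tau\SL(H_\tau^{1,0})$ of $G(\bC)$ preserves the line $L_x^{n,0}$. It has no nontrivial characters, so it fixes this line pointwise. Its invariants in $H_k^{n,0}$ vanish unless each $k_\tau$ is $0$ or $r_\tau$. Hence some $k$ of this kind occurs; let $S$ be its support. Then $\sum_{\tau\in S}r_\tau=n$, and $S$ contains no conjugate pair because $r_\tau+r_{\bar\tau}=2n$.

If $S$ has one element, move it to $\tau_2$ by $\Aut(\bC)$. Then \eqref{bound} gives $\binom{q_2}{n}\le1$, although $q_2>n$. Otherwise $0<r_\tau<n$ for all $\tau\in S$. Applying \eqref{bound} to the complex conjugate of $k$ gives $\prod_{\tau\in S}\binom{2n-r_\tau}{r_\tau}\le1$, which is again impossible.
\end{proof}

\begin{remark}
The first instance is $n=3$, $d=2$, $p_2=1$. The summand $W_2$ of $\calV_\bC$ has Hodge numbers $(0,10,10,0)$. The two copies $\ext{3}H_{\tau_2}$ and $\ext{3}H_{\bar\tau_2}$ of this representation in $H^3(A_x,\bC)$ have Hodge numbers $(10,10,0,0)$ and $(0,0,10,10)$. Proposition \ref{yes} realizes $\calV(-1)$ in degree five, with $B$ a product of two abelian surfaces.
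\end{remark}

\end{document}
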